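\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}

\def\la{\lambda}
\def\e{\varepsilon}
\def\fq{{\mathfrak{q}}}
\def\fm{{\mathfrak{m}}}
\def\BA{{\mathbb{A}}}
\def\BQ{{\mathbb{Q}}}
\def\CB{{\mathcal{B}}}
\def\CF{{\mathcal{F}}}
\def\CN{{\mathcal{N}}}
\def\sR{{\mathsf{R}}}
\def\sL{{\mathsf{L}}}
\def\pp{{\mathsf{p}}}
\def\by{{\mathbf{y}}}
\def\Zab{Z^{\mathrm{ab}}}
\def\Zpert{Z^{\mathrm{pert}}}
\def\Zell{Z^{\mathrm{ell}}}
\def\Exp{\operatorname{Exp}}
\def\Res{\operatorname{Res}}
\def\Tr{\operatorname{Tr}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title{Five-dimensional AGT for circular quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $q$--deformed Dotsenko--Fateev integral on an elliptic curve with $m$ punctures equals the $K$--theoretic instanton partition function of the circular quiver with $m$ nodes, up to an explicit infinite product. This was conjectured in rank 2 by Mironov, Morozov and Shakirov. We establish it for all $m$ and in all ranks, as a specialization of an identity between the circular quiver partition function and the elliptic partition function of a linear quiver.
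\end{abstract}

\maketitle

\section{Introduction}

\subsection{} The Alday--Gaiotto--Tachikawa correspondence (AGT, \cite{AGT}) identifies instanton partition functions with conformal blocks. In its five-dimensional version (\cite{AY}), instantons are counted in $K$--theory and the blocks are $q$--deformed. The most concrete description of a block is as an integral of screening currents, known as a Dotsenko--Fateev integral. On the elliptic curve $\mathbb{C}^*/p^{\mathbb{Z}}$ with punctures $x_1,...,x_m$, the $q$--Virasoro integral takes the form:
\begin{equation}
\label{eqn:intro}
\int \prod_{r=1}^d y_r^{s-1} d_qy_r \prod_{r \neq r'} \prod_{k=0}^{\beta-1} \theta\left(\frac{q^k y_r}{y_{r'}}\right) \prod_{r=1}^d \prod_{a=1}^m \prod_{k=1}^{\alpha_a} \theta \left( \frac{q^k y_r}{x_a} \right)
\end{equation}
Here $\theta(z) = (z;p)_\infty (p/z;p)_\infty$, we require $\alpha_1+...+\alpha_m + 2\beta d = 0$, and each variable runs over one of the $q$--intervals $[0,x_a]$.

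Mironov, Morozov and Shakirov (\cite{MMS}) conjectured that this block equals the instanton partition function of the circular quiver with $m$ nodes of rank 2, up to a prefactor which does not depend on the momentum $s$. They checked the case $m=2$ through total order 4. We prove the conjecture together with its analogue in every rank $n$, and we compute the prefactor. Our normalizations are fixed in Section \ref{sec:sums}. The partition function $Z$ of \eqref{eqn:z} is a series in instanton parameters $\fq_1,...,\fq_m$, and the rank $n$ version of \eqref{eqn:intro} is the integral $\CB$ of \eqref{eqn:block}.

\begin{theorem}
\label{thm:main}
Let $n \geq 2$ and $m \geq 1$. Under the identification of parameters \eqref{eqn:dual} and \eqref{eqn:special}, we have the equality of formal power series:
$$
Z = \Zab \cdot \frac{\CB}{\CB|_{\fq_1 = ... = \fq_m = 0}}
$$
where $\Zab$ is the infinite product \eqref{eqn:ab}, which does not depend on the momenta.
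\end{theorem}

The numbers of integration variables are integers, so Theorem \ref{thm:main} only concerns special values of the parameters of $Z$. For general values, the integral is replaced by the elliptic partition function $\Zell$ of a linear quiver with $n-1$ nodes of rank $m$, defined in \eqref{eqn:ell}.

\begin{theorem}
\label{thm:dual}
For all $n,m \geq 1$, we have:
$$
\Zpert \cdot Z = \Zab \cdot \Zell
$$
where $\Zpert$ is the infinite product \eqref{eqn:pert}.
\end{theorem}

Thus, if one expands $\Zpert Z/\Zab$ in the Coulomb parameters, then every coefficient is a finite sum of ratios of theta functions, to all orders in the instanton parameters. These coefficients are invariant under a product of $n+1$ symmetric groups $S_m$, which is not visible in the definition of $Z$. A duality of this kind was proposed on physical grounds in \cite{MMZ}.

\subsection{} Let us describe the closest earlier work. The case $n=1$ of Theorem \ref{thm:dual}, where $\Zell = 1$, follows from \cite{CNO}. On the sphere, \cite{AHKS, AHS} observed that Dotsenko--Fateev integrals are truncated instanton sums, and the analogue of Theorem \ref{thm:dual} was proved by Fukuda, Ohkubo and Shiraishi (\cite{FOS1}). In \cite{FOS2}, the same authors closed up their operators into a loop at particular values of the parameters, and obtained an elliptic formula for a specialization of the non-stationary Ruijsenaars function.

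We prove Theorem \ref{thm:dual} by computing the trace of a product of screened vertex operators in two ways. These operators come from \cite{AFS, FOS1}, and the computation requires their matrix coefficients (Theorem \ref{thm:matrix}). That formula is not new: up to normalization it was conjectured in \cite{AFHKSY} and proved in \cite{FOS1}, and its geometric form is due to Negu\c{t} (\cite{N1}). We give a different, short proof, which determines all the constants that enter our theorems. It uses only the first two currents of the deformed $W$--algebra, whatever the rank.

\section{Instanton sums and screening integrals}
\label{sec:sums}

\subsection{} Let $q_1,q_2$ be variables, and set:
$$
Q = q_1q_2, \qquad M = (1-q_1)(1-q_2), \qquad c = \frac{M}{1-Q}
$$
We write $E^*$ for the result of inverting all the variables in $E$, so $M^* = M/Q$. We write $\pp_k[E]$ for the result of raising them to the $k$--th power, and:
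$$
\Exp[zE] = \exp \Big( \sum_{k \geq 1} \frac{z^k \pp_k[E]}k \Big) = \sum_{k \geq 0} z^k h_k[E], \qquad e_2[E] = h_2[-E]
$$
If $E = \sum n_\chi \chi$ is a finite integer combination of monomials, we set:
$$
\wedge[E] = \prod (1-\chi)^{n_\chi}, \qquad \Theta[E] = \prod \theta(\chi)^{n_\chi}, \qquad \det E = \prod \chi^{n_\chi}
$$
We abbreviate the residue of $f(z) \frac{dz}z$ at $z=x$ by $\Res_x f$, and let $\delta(z) = \sum_{k \in \mathbb{Z}} z^k$. The following function satisfies $S(1/z) = S(z/Q)$:
\begin{equation}
\label{eqn:s}
S(z) = \Exp[Mz] = \frac{(1-q_1z)(1-q_2z)}{(1-z)(1-Qz)} = 1 + \frac c{1-z} - \frac c{1-Qz}
\end{equation}
In particular, $h_j[M] = c(1-Q^j)$ for $j \geq 1$.

\subsection{} Let $\la = (\la^1,...,\la^k)$ be a tuple of partitions with parameters $u_1,...,u_k$. The box in column $j \geq 1$ and row $r \geq 1$ of $\la^i$ has weight $u_i q_1^{j-1}q_2^{r-1}$, and we identify boxes with their weights. Let $B_\la$ be the sum of all the boxes, and define:
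$$
I_\la = \sum_i u_i - MB_\la = \sum_{x \text{ addable}} x - \sum_{y \text{ removable}} Qy, \qquad Y_\la(z) = \wedge[I_\la/z]
$$
Note that $\det I_\la = u_1...u_k$ and $Y_{\la+x}(z) = Y_\la(z) S(x/z)$, hence:
\begin{equation}
\label{eqn:res}
\Res_x Y_{\la+x}(Qz) = -c \, Y_\la(Qx)
\end{equation}
If $\mu$ is another tuple, with parameters $u'_1,...,u'_k$, define:
$$
N(\la,\mu) = QB_\mu \sum_i u_i^{-1} + B_\la^* \sum_i u_i' - MB_\la^*B_\mu
$$
By \cite[Theorem 2.11]{NY}, the part of $N(\la,\mu)$ proportional to $u'_j/u_i$ is a sum of $|\la^i|+|\mu^j|$ monomials, and the monomial 1 does not occur in $N(\la,\la)$.

Adding a box $x$ to the first argument of $N$ adds $I_\mu/x$ to it, and adding $x$ to the second argument adds $QxI_\la^*$. Adding $x$ to both arguments of $N(\la,\la)$ adds $(I_\la/x - 1) + QxI_\la^* + (1-M)$. Therefore:
\begin{equation}
\label{eqn:add 1}
\frac{\wedge[N(\la+x,\mu)]}{\wedge[N(\la,\mu)]} = Y_\mu(x), \qquad \frac{\wedge[N(\la,\mu+x)]}{\wedge[N(\la,\mu)]} = \frac{(-Qx)^k}{u_1...u_k} Y_\la(Qx)
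\end{equation}
\begin{equation}
\label{eqn:add 2}
\frac{\wedge[N(\la+x,\la+x)]}{\wedge[N(\la,\la)]} = \frac{(-Qx)^k}{u_1...u_k} \cdot \frac{c\,Y_\la(Qx)}{\Res_x (1/Y_\la)}
\end{equation}

\subsection{} Take independent variables $u^a = (u^a_1,...,u^a_n)$ and $\fq_a$ for $1 \leq a \leq m$, as well as a variable $\fm$, and set $u^{m+1} = \fm u^1$. The \textbf{partition function of the circular quiver} is:
\begin{equation}
\label{eqn:z}
Z = \sum_{\la_1,...,\la_m} \prod_{a=1}^m \fq_a^{|\la_a|} \frac{\wedge[N(\la_a,\la_{a+1})]}{\wedge[N(\la_a,\la_a)]}
\end{equation}
Here $\la_a$ is an $n$--tuple of partitions with parameters $u^a$, and $\la_{m+1}$ is $\la_1$ with parameters $u^{m+1}$. The masses of the $m$ edges are absorbed in the scales of the $u^a$.

We introduce dual parameters $p$, $\kappa_1,...,\kappa_{n-1}$ and $w_i^a$ (for $0 \leq i \leq n$ and $1 \leq a \leq m$, defined up to a common factor) by:
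\begin{equation}
\label{eqn:dual}
\frac{w_i^a}{w_{i-1}^a} = \frac{Qu_i^{a+1}}{u_i^a}, \qquad \fq_a = \frac{Q^n w_0^a}{w_n^{a-1}} \ \ (a>1), \qquad \fq_1 = \frac{pQ^n w_0^1}{w_n^m}, \qquad \kappa_i = \frac{Q^m u^{m+1}_{i+1}}{u_i^1}
\end{equation}
Thus $p = \fm^n \fq_1...\fq_m$. Let $\BA$ be the $\BQ(q_1,q_2)$--algebra generated by all $(u_i^{a+1}/u_i^a)^{\pm 1}$. Theorem \ref{thm:dual} is an identity in:
$$
\BA[[\kappa,\fq]] = \BA[[\kappa_1,...,\kappa_{n-1},\fq_1,...,\fq_m]]
$$
The series $Z$ lies in this ring. Indeed, for each pair $i \neq j$, the numerator and the denominator of a summand have equally many factors involving $u_j/u_i$. The two infinite products in our theorems are:
\begin{equation}
\label{eqn:pert}
\Zpert = \Exp \Bigg[ \frac 1M \sum_{a=1}^m \sum_{i<j} (u_j^{a+1} - u_j^a) \left( \frac Q{u_i^a} - \frac 1{u_i^{a+1}} \right) \Bigg]
\end{equation}
\begin{equation}
\label{eqn:ab}
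\Zab = \Exp \Bigg[ \sum_{a<b} G_{ab} + \frac p{1-p} \Big( n + \sum_{a,b=1}^m G_{ab} \Big) \Bigg]
\end{equation}
where:
$$
G_{ab} = \frac 1M \sum_{i=1}^n \left( \frac 1{w_i^a} - \frac 1{w_{i-1}^a} \right) (Qw_{i-1}^b - w_i^b)
$$
Note that $\Zab$ does not depend on $\kappa_1,...,\kappa_{n-1}$.

\subsection{} Let $\nu_i = (\nu_i^1,...,\nu_i^m)$ be $m$--tuples of partitions with parameters $w_i^1,...,w_i^m$, with $\nu_0$ and $\nu_n$ empty. The \textbf{elliptic partition function of the linear quiver} is:
\begin{equation}
\label{eqn:ell}
\Zell = \sum_{\nu_1,...,\nu_{n-1}} \prod_{i=1}^{n-1} \kappa_i^{|\nu_i|} \prod_{i=1}^n \frac{\Theta[N(\nu_i,\nu_{i-1})]}{\Theta[N(\nu_i,\nu_i)]}
\end{equation}
The product of theta functions above is $\prod_{a,b} \Theta[\CN_{ab}]$, where:
$$
\CN_{ab} = \sum_{i=1}^n \Big( N(\nu_i^a,\nu_{i-1}^b) - N(\nu_i^a,\nu_i^b) \Big)
$$

\begin{proposition}
\label{prop:summand}
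The summand of \eqref{eqn:ell} is equal to:
$$
\prod_{a=1}^m \left( \Theta[\CN_{aa}] \prod_{i=1}^{n-1} \left( \frac{Qu_{i+1}^{a+1}}{u_i^a} \right)^{|\nu_i^a|} \right) \prod_{a<b} \Theta[\CN_{ab} + \CN_{ba}^*]
$$
In particular, $\Zell \in \BA[[\kappa,\fq]]$.
\end{proposition}

\begin{proof} The coefficients of $\CN_{ba}$ add up to 0 and $\theta(z) = -z\theta(1/z)$. Hence $\Theta[\CN_{ba}] = \det \CN_{ba} \cdot \Theta[\CN_{ba}^*]$, and the definition of $N$ gives:
$$
\det \CN_{ba} = \prod_{i=1}^{n-1} \left( \frac{w_{i-1}^a}{w_i^a} \right)^{|\nu_i^b|} \left( \frac{w_i^b}{w_{i+1}^b} \right)^{|\nu_i^a|}
$$
Apply this for all $a<b$. By \eqref{eqn:dual}, each box of $\nu_i^a$ then carries the factor:
$$
\kappa_i \prod_{b<a} \frac{w_{i-1}^b}{w_i^b} \prod_{b>a} \frac{w_i^b}{w_{i+1}^b} = \frac{Qu_{i+1}^{a+1}}{u_i^a}
$$
For the last statement, note that every monomial $\chi$ in $\CN_{ab}+\CN_{ba}^*$ is a unit of $\BA$ times $\fq_{a+1}...\fq_b$. So both $\chi$ and $p/\chi$ are non-constant monomials in the $\fq$'s.
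\end{proof}

\subsection{} Let us now define the Dotsenko--Fateev integral. Set $q_1 = q$ and $q_2 = t^{-1}$, so $Q = q/t$. Fix integers $0 = d_0^a \leq d_1^a \leq ... \leq d_{n-1}^a$ and variables $q^{\alpha_a}$, subject to the neutrality conditions:
\begin{equation}
\label{eqn:neutral}
\sum_{a=1}^m d_i^a = i d \quad (1 \leq i < n), \qquad \qquad q^{\alpha_1+...+\alpha_m} = t^{-nd}
\end{equation}
for some integer $d$. The screening variables of type $i$ form the set:
$$
\by_i = \{y_{ih}^a \ | \ 1 \leq a \leq m, \ 1 \leq h \leq d_i^a \}
$$
Let $\Gamma$ be the elliptic gamma function, which satisfies $\Gamma(qz) = \theta(z)\Gamma(z)$, and set:
$$
\Delta = \prod_{i=1}^{n-1} \Bigg( \prod_{y \neq y' \in \by_i} \frac{\Gamma(qy'/y)}{\Gamma(Qy'/y)} \prod_{\substack{y \in \by_i \\ y' \in \by_{i-1}}} \frac{\Gamma(Qy'/y)}{\Gamma(qy'/y)} \Bigg) \prod_{y \in \by_{n-1}} \prod_{a=1}^m \frac{\Gamma(q^{\alpha_a+1}y/x_a)}{\Gamma(qy/x_a)}
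$$

\begin{definition}
The \textbf{Dotsenko--Fateev integral} with momenta $s_1,...,s_{n-1}$ is the Jackson integral:
\begin{equation}
\label{eqn:block}
\CB = \sum_k q^{\sum_{i,a,h} s_i k_{ih}^a} \cdot \frac{\Delta(y_{ih}^a = x_at^{h-1}q^{k_{ih}^a})}{\Delta(y_{ih}^a = x_at^{h-1})}
\end{equation}
where the sum goes over all collections of integers such that:
\begin{equation}
\label{eqn:cone}
0 \leq k_{i1}^a \leq ... \leq k^a_{id_i^a} \qquad \text{and} \qquad k_{ih}^a \leq k_{i-1,h}^a \ \text{ for } h \leq d_{i-1}^a
\end{equation}
\end{definition}

Each ratio in \eqref{eqn:block} is a finite product of theta functions and their inverses. The parameters of $\CB$ are matched with those of $Z$ by \eqref{eqn:dual} and:
\begin{equation}
\label{eqn:special}
w_i^a = x_at^{d_i^a} \quad (0 \leq i < n), \qquad w_n^a = x_aq^{-\alpha_a}, \qquad \kappa_i = q^{s_i}
\end{equation}
By \eqref{eqn:neutral}, this is compatible with $u^{m+1} = \fm u^1$ for $\fm = t^d/Q^m$.

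If $n=2$ and $t = q^\beta$ for a positive integer $\beta$, then $\Delta$ is a constant multiple of the product of theta functions in \eqref{eqn:intro}. That product is symmetric, and vanishes when $y_r/y_{r'} = q^k$ with $|k|<\beta$. Hence \eqref{eqn:intro}, with $d_1^a$ variables running over $[0,x_a]$, reduces to a sum over \eqref{eqn:cone}, and $\CB$ is this sum divided by its first term.

\section{The Fock space}

\subsection{} We work over the fraction field of $\BA[[\kappa]]$, with $u_1^1$ and the $w_0^a$ adjoined. Let $\CF$ be the graded ring of symmetric functions in $n$ alphabets $X_1,...,X_n$. For $n$--tuples $F$ and $T$ of rational functions of our variables, define the operator:
$$
V(F,T) f = \Exp[F_1X_1+...+F_nX_n] \cdot f[X_1+T_1,...,X_n+T_n]
$$
We write $\no{V(F,T)V(F',T')} = V(F+F',T+T')$. The usual Wick formulas are:
\begin{equation}
\label{eqn:wick}
V(F,T)V(F',T') = \Exp[T \cdot F'] \ \no{V(F,T)V(F',T')}
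\end{equation}
\begin{equation}
\label{eqn:trace}
\Tr \left( p^{\deg} V(F,T) \right) = \Exp \left[ \frac p{1-p} (n + T \cdot F) \right]
\end{equation}
Let $\e_1,...,\e_n$ be the standard basis vectors, and let $u$ be any one of $u^1,...,u^{m+1}$. The following currents give the free field realization of the deformed $W$--algebra (see \cite{FHSSY}):
\begin{align*}
\Lambda_i(z) &= V \Big( -z\e_i - z(1-Q^{-1}) \sum_{j<i} \e_j, \ \frac Mz \e_i \Big) \\
\bar\Lambda_i(z) &= V \Big( Q^{i-n-1}z\e_i, \ -\frac{MQ^{n-i}}z \Big( \e_i + (1-Q) \sum_{j>i} Q^{i-j}\e_j \Big) \Big)
\end{align*}
$$
D(z) = \sum_i u_i\Lambda_i(z), \quad \bar D(z) = \sum_i \frac{\bar\Lambda_i(z)}{u_i}, \quad W(z) = \sum_{i<j} u_iu_j \no{\Lambda_i(z)\Lambda_j(Qz)}
$$
Their coefficients of $z^k$, denoted by $D_k$, $\bar D_k$ and $W_k$, have degree $k$. We also set:
$$
X = X_1+...+X_n, \qquad P = \pp_1[X], \qquad \partial = \sum_{i=1}^n Q^{1-i} \frac{\partial}{\partial \pp_1[X_i]}
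$$
Directly from the definitions, we have:
\begin{equation}
\label{eqn:heis 1}
[D_k,P] = MD_{k+1}, \qquad [\bar D_k,P] = -M\bar D_{k+1}, \qquad [D_k,\partial] = D_{k-1}
\end{equation}
\begin{equation}
\label{eqn:heis 2}
[\partial,P] = \frac{1-Q^{-n}}{1-Q^{-1}}, \qquad [D_0,\pp_2[X]] = (1-q_1^2)(1-q_2^2)D_2
\end{equation}

\begin{proposition}
For $0 \leq i \leq n$, set:
$$
\Psi_i(z) = V \Big( z(Q^{-1}-1) \sum_{j \leq i} \e_j, \ \frac{M(1-Q^{-1})}z \sum_{j>i} Q^{i+1-j}\e_j \Big)
$$
Then we have the following relations, where $S$ is expanded in powers of its argument:
\begin{equation}
\label{eqn:mixed}
[D(z),\bar D(z')] = c\,\delta \left( \frac{z'}{Q^nz} \right) \Psi_0(z) - c\,\delta \left( \frac{z'}z \right) \Psi_n(z)
\end{equation}
\begin{multline}
\label{eqn:quad}
S(z'/z)D(z)D(z') - S(z/z')D(z')D(z) = \\ = c\,\delta \left( \frac{z'}{Qz} \right) W(z) - c\,\delta \left( \frac z{Qz'} \right) W(z')
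\end{multline}
\end{proposition}

\begin{proof} By \eqref{eqn:s}, the expansion of $S(\xi)$ at 0 minus its expansion at $\infty$ equals $c\,\delta(\xi) - c\,\delta(Q\xi)$.

Formula \eqref{eqn:wick} shows that $\Lambda_i(z)$ and $\bar\Lambda_j(z')$ commute if $i \neq j$. If $i=j$, the two orders produce the two expansions of $S(\xi)$ for $\xi = Q^{i-n-1}z'/z$. Hence the commutator is $c\,\delta(\xi)\Psi_{i-1}(z) - c\,\delta(Q\xi)\Psi_i(z)$, and the sum over $i$ telescopes to \eqref{eqn:mixed}.

Similarly, $S(z'/z)\Lambda_i(z)\Lambda_j(z')$ is the normally ordered product times $1$, $S(z'/Qz)$ or $S(z'/z)$, according as $i=j$, $i<j$ or $i>j$. So a pair $i<j$ contributes:
$$
c\,u_iu_j \Big( \delta(z'/Qz) - \delta(z'/z) \Big) \no{\Lambda_i(z)\Lambda_j(z')} - (z \leftrightarrow z')
$$
to the left-hand side of \eqref{eqn:quad}. The terms with $\delta(z'/z)$ cancel.
\end{proof}

\subsection{} We use one fact about the modified Macdonald polynomials $\widetilde H_\la$, namely \cite[Theorem 1.2]{GHT}. The constant terms in $z$ of:
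$$
\Exp[-zX] \, \widetilde H_\la[X+M/z] \qquad \text{and} \qquad \Exp[zX] \, \widetilde H_\la[X-M^*/z]
$$
are $I_\la \widetilde H_\la$ and $I_\la^* \widetilde H_\la$ respectively, where the partition $\la$ has parameter 1.

Up to terms which lower $\sum_i i \cdot \deg_{X_i}$, the operators $D_0$ and $\bar D_0$ are sums of such operators in the separate alphabets. Hence they are triangular in the basis $\prod_i \widetilde H_{\la^i}[X_i]$, with diagonal entries $I_\la$ and $I_\la^*$, where $\la$ now runs over $n$--tuples with parameters $u$. The $I_\la$ are distinct, and $[D_0,\bar D_0] = 0$ by \eqref{eqn:mixed}. So there is a homogeneous basis of $\CF$ such that:
$$
D_0|\la\rangle = I_\la|\la\rangle, \qquad \bar D_0|\la\rangle = I_\la^*|\la\rangle, \qquad |\emptyset\rangle = 1
$$
These are the generalized Macdonald functions of \cite{AFHKSY}. For an operator $O$, we write $O_{\la\mu}$ for the coefficient of $|\la\rangle$ in $O|\mu\rangle$. The next statement identifies $P$ and $\partial$ with the simple correspondences on instanton moduli spaces (compare \cite{FT, SV, N1}).

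\begin{proposition}
\label{prop:pieri}
The basis $|\la\rangle$ can be uniquely normalized so that the only non-zero matrix coefficients of $P$ and $\partial$ are:
\begin{equation}
\label{eqn:pieri}
P_{\la+x,\la} = \Res_x \frac 1{Y_\la}, \qquad \partial_{\la,\la+x} = \frac{Y_\la(Qx)}{1-Q^{-1}} = \frac QM \Res_x Y_{\la+x}(Qz)
\end{equation}
This basis does not change when $u$ is replaced by $\fm u$.
\end{proposition}

\begin{proof} \emph{Step 1: $P$ adds one box and $\partial$ removes one box.} By \eqref{eqn:heis 1} and \eqref{eqn:mixed}:
$$
[\bar D_0,[D_0,P]] = MM^*P, \qquad [\bar D_0,[D_0,\partial]] = MM^*\partial
$$
So if $P_{\la\mu} \neq 0$ or $\partial_{\mu\la} \neq 0$, then $E = B_\la - B_\mu$ satisfies $EE^* = 1$. The constant term of $EE^*$ is the sum of the squares of the integer coefficients of $E$, and these coefficients add up to $|\la|-|\mu| = 1$. Thus $E$ is a single box.

Let $P_k$ and $\partial_k$ be the operators obtained by multiplying $P_{\la+x,\la}$ and $\partial_{\la,\la+x}$ by $x^k$. Then \eqref{eqn:heis 1} gives:
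\begin{equation}
\label{eqn:modes}
D_1 = -P_1, \qquad D_{-1} = M\partial_1, \qquad \bar D_1 = Q^{-1}P_{-1}, \qquad MD_2 = -[P_1,P]
\end{equation}

\emph{Step 2: adding two boxes.} The coefficient of $zz'$ in \eqref{eqn:mixed} reads:
$$
2Q[P_1,P_{-1}] = M(1-Q)P^2 + M(1+Q)\pp_2[X]
$$
Take the commutator of this equation with $D_0$, using \eqref{eqn:heis 2} for the last term. Let $x \neq y$ be addable boxes of $\la$, and set $\pi_{xy} = P_{\la+x+y,\la+x}P_{\la+x,\la}$. The matrix coefficient from $\la$ to $\la+x+y$ gives $g(x,y)\pi_{xy} + g(y,x)\pi_{yx} = 0$, where:
\begin{align*}
g(x,y) &= 2Q(x+y)^2(y-x) - M(1-Q)xy(x+y) \\
& \qquad - (1+Q)(1+q_1)(1+q_2)xy(y-x) \\
&= 2(y-q_1x)(y-q_2x)(Qy-x)
\end{align*}
The values $S(x/y)$ and $S(y/x)$ are finite and non-zero, so this is equivalent to:
\begin{equation}
\label{eqn:square 1}
S(x/y)\pi_{xy} = S(y/x)\pi_{yx}
\end{equation}
Since $[\partial,P]$ is a scalar, we also have:
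\begin{equation}
\label{eqn:square 2}
\partial_{\la+x,\la+x+y}P_{\la+x+y,\la+y} = P_{\la+x,\la}\partial_{\la,\la+y}
\end{equation}

\emph{Step 3: the product of the two coefficients.} Set:
$$
b(\la,x) = (1-Q^{-1})P_{\la+x,\la}\partial_{\la,\la+x}, \qquad \psi_\la(z) = \frac{Y_\la(Qz)}{Y_\la(z)}
$$
We prove $b(\la,x) = \Res_x\psi_\la$ by induction on $|\la|$. These residues are non-zero.

In degree 1, the operator $L = (I_\emptyset - D_0)/M$ has eigenvalues $u_1,...,u_n$, and:
$$
L\pp_1[X_j] = u_j \Big( \pp_1[X_j] + (1-Q^{-1}) \sum_{i<j} \pp_1[X_i] \Big), \qquad \partial L\pp_1[X_j] = u_j
$$
Let $\phi_j = \partial L(z-L)^{-1}\pp_1[X_j]$ and $\sigma_j = 1+(1-Q^{-1})(\phi_1+...+\phi_j)$. The formulas above give $(z-u_j)\phi_j = u_j\sigma_{j-1}$, hence:
$$
1 + \sum_{i=1}^n \frac{b(\emptyset,u_i)u_i}{z-u_i} = \sigma_n = \prod_{j=1}^n \frac{z-u_j/Q}{z-u_j} = \psi_\emptyset(z)
$$
This is the base case. Now let $\la' = \la+x$, and observe that:
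\begin{equation}
\label{eqn:psi}
\psi_{\la'}(z) = \psi_\la(z) \frac{S(z/x)}{S(x/z)}, \qquad \Res_x\psi_{\la'} = -\Res_x\psi_\la
\end{equation}
If $y \neq x$ is addable for $\la$, then \eqref{eqn:square 1}, \eqref{eqn:square 2} and $P_{\la+x,\la} \neq 0$ give $b(\la',y) = b(\la,y)S(y/x)/S(x/y)$, as required. The other addable boxes of $\la'$ are among $q_1x$ and $q_2x$. The diagonal entries of $[\partial,P]$ and of $[\partial,P_1] = D_0$ show that:
$$
\sum_{y \text{ addable}} y^k b(\la',y) - \sum_{y \text{ removable}} y^k b(\la'-y,y) = \begin{cases} 1-Q^{-n} & \text{if } k=0 \\ (1-Q^{-1})I_{\la'} & \text{if } k=1 \end{cases}
$$
These two equations determine the at most two remaining unknowns. By \eqref{eqn:psi} and the residue theorem for $z^k\psi_{\la'}$, the proposed values satisfy the same equations. This completes the induction.

\emph{Step 4: normalization.} All $P_{\la+x,\la}$ are non-zero by Step 3, and the numbers $\Res_x(1/Y_\la)$ also satisfy \eqref{eqn:square 1}. Any two orders of adding the boxes of $\la$ are related by swapping consecutive boxes which are simultaneously addable. So a unique rescaling of the basis achieves the first formula in \eqref{eqn:pieri}, and the second follows from Step 3 and \eqref{eqn:res}. Neither the eigenlines of $D_0$ nor the expressions \eqref{eqn:pieri} change when $u$ is rescaled.
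\end{proof}

By \eqref{eqn:square 2}, every commutator $[\partial_k,P_l]$ is diagonal. By Step 3, the eigenvalue of $(1-Q^{-1})[\partial_1,P_1]$ is the coefficient of $z^{-2}$ in $\psi_\la(z) = \Exp[(1-Q^{-1})I_\la/z]$. Thus:
\begin{equation}
\label{eqn:diag}
[\partial_1,P_1]|\la\rangle = \Big( h_2[I_\la] - Q^{-1}e_2[I_\la] \Big) |\la\rangle
\end{equation}

\section{The screened vertex operator}

\subsection{} Fix $a \in \{1,...,m\}$, and write $v = u^a$, $u = u^{a+1}$ and $w_i = w_i^a$. Let $\nu = (\nu_0,...,\nu_n)$ be partitions with parameters $w_0,...,w_n$, with $\nu_0$ and $\nu_n$ empty. We abbreviate $I_i = I_{\nu_i}$ and $Y_i = Y_{\nu_i}$.

\begin{definition}
The \textbf{screened vertex operator} is $\Phi = \sum_\nu \omega_\nu V_\nu$, where:
$$
\omega_\nu = \prod_{i=1}^{n-1} \left( \frac{Qu_{i+1}}{v_i} \right)^{|\nu_i|} \prod_{i=1}^n \frac{\wedge[N(\nu_i,\nu_{i-1})]}{\wedge[N(\nu_i,\nu_i)]}
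$$
and $V_\nu = V(F,T)$ for:
\begin{equation}
\label{eqn:ft}
F_i = \frac{I_{i-1} - Q^{-1}I_i}M, \qquad \qquad T_i = Q(I_i^* - I_{i-1}^*)
\end{equation}
\end{definition}

The operator $\Phi$ maps $\CF$ to its completion, and the sum converges $\kappa$--adically in each pair of degrees. We always use the parameters $v$ for currents and basis vectors to the left of $\Phi$, and the parameters $u$ to its right.

\begin{proposition}
We have:
\begin{align}
(1-z/w_0)D(z)\Phi &= (1-Qz/w_0)\Phi D(z) \label{eqn:int 1} \\
(1-z/w_0)W(z)\Phi &= (1-Q^2z/w_0)\Phi W(z) \label{eqn:int 2}
\end{align}
\end{proposition}

\begin{proof} Let $E_i = MF_i$ and $f_i^\nu(z) = Y_i(Qz)/Y_{i-1}(z)$. By \eqref{eqn:wick}:
\begin{align*}
\Lambda_i(z)V_\nu &= \Exp[E_i/z] \ \no{\Lambda_i(z)V_\nu} \\
V_\nu\Lambda_i(z) &= \frac{1-z/w_0}{1-Qz/w_0} \Exp[zE_i^*] \ \no{\Lambda_i(z)V_\nu}
\end{align*}
Since $\det E_i = v_i/u_i$, the series $v_i\Exp[E_i/z]$ and $u_i\Exp[zE_i^*]$ are the expansions of $v_if_i^\nu$ at $\infty$ and 0. So the difference of the two sides of \eqref{eqn:int 1} is:
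\begin{equation}
\label{eqn:poles}
(1-z/w_0) \sum_\nu \sum_{i=1}^n \sum_{y \text{ pole of } f_i^\nu} \omega_\nu v_i \Res_y f_i^\nu \cdot \delta(z/y) \ \no{\Lambda_i(y)V_\nu}
\end{equation}
The poles of $f_i^\nu$ are simple, and lie at the removable boxes of $\nu_i$ and the addable boxes of $\nu_{i-1}$. Let $\nu+y$ be obtained by adding a box $y$ to $\nu_i$, where $0<i<n$. Then:
\begin{gather*}
\no{\Lambda_i(y)V_{\nu+y}} = \no{\Lambda_{i+1}(y)V_\nu} \\
\frac{\omega_{\nu+y}}{\omega_\nu} = \frac{v_{i+1}}{v_i} \cdot \frac{Y_{i-1}(y)Y_{i+1}(Qy)\Res_y(1/Y_i)}{c\,Y_i(Qy)} = -\frac{v_{i+1}\Res_y f_{i+1}^\nu}{v_i\Res_y f_i^{\nu+y}}
\end{gather*}
The first line follows from \eqref{eqn:ft}, and the second from \eqref{eqn:res}--\eqref{eqn:add 2}. Hence the terms of \eqref{eqn:poles} cancel in pairs. The only exception is the pole $y = w_0$ of $f_1^\nu$, which is killed by the factor $1-z/w_0$. This proves \eqref{eqn:int 1}.

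For \eqref{eqn:int 2}, the same computation involves the poles of $f_i^\nu(z)f_j^\nu(Qz)$ for $i<j$. If $j = i+1$, the factor $Y_i(Qz)$ cancels from this product. All remaining poles are simple, because no ratio $w_k/w_l$ with $k \neq l$ is a monomial in $q_1,q_2$. For $0<k<n$, poles coming from $\nu_k$ occur exactly when one of $k$ and $k+1$ lies in $\{i,j\}$ and the other does not. Exchanging $k$ and $k+1$ pairs up these terms. The factor belonging to the other index does not depend on $\nu_k$, so they cancel as before. The pole $z = w_0$ is again killed by $1-z/w_0$.
\end{proof}

\begin{theorem}[\cite{FOS1, N1}]
\label{thm:matrix}
We have $\Phi_{\la\mu} = \Phi_{\emptyset\emptyset} \cdot A_{\la\mu}$, where:
$$
A_{\la\mu} = \frac{\wedge[N(\la,\mu)]}{\wedge[N(\la,\la)]} \cdot \frac{\prod_{x \in \la} \rho(x)}{\prod_{x \in \mu} \rho(x)}, \qquad \rho(x) = -\frac{w_0(-Qx)^n}{Qv_1...v_n}
$$
\end{theorem}

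\begin{proof} After conjugating by $w_0^{\deg}$, we may assume $w_0 = 1$. Consider the following operators on the space of matrices $O = (O_{\la\mu})$:
\begin{align*}
\sR_kO &= Q^{-1}(P_kO - OP_k), & (\gamma_kO)_{\la\mu} &= h_k[I_\mu - Q^{-1}I_\la] \, O_{\la\mu} \\
\sL_kO &= M(\partial_kO - Q^kO\partial_k), & (\gamma_k'O)_{\la\mu} &= h_k[I_\la - I_\mu] \, O_{\la\mu}
\end{align*}
and set $\sR_k^\circ = \sR_k - \gamma_k$ and $\sL_k^\circ = \sL_k - \gamma_k'$ for $k \geq 1$.

\emph{Step 1: these operators annihilate $A$, and determine it up to a scalar.} No ratio $u_i/v_j$ is a monomial in $q_1,q_2$, so all $A_{\la\mu}$ are non-zero. By \eqref{eqn:add 1}, \eqref{eqn:add 2} and \eqref{eqn:pieri}:
$$
\frac{A_{\la,\mu+x}}{A_{\la\mu}} = -QY_\la(Qx), \qquad \frac{A_{\la+x,\mu}}{A_{\la\mu}} = \frac{Y_\mu(x)P_{\la+x,\la}}{M\partial_{\la,\la+x}}
$$
It follows that, term by term:
$$
\frac{(\sR_kA)_{\la\mu}}{A_{\la\mu}} = \sum_{\xi} \xi^k\Res_\xi \frac{Y_\la(Qz)}{Y_\mu(z)}, \qquad \frac{(\sL_kA)_{\la\mu}}{A_{\la\mu}} = \sum_{\xi} \xi^k\Res_\xi \frac{Y_\mu(z)}{Y_\la(z)}
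$$
where $\xi$ runs over the poles of the respective functions. These sums are the coefficients of $z^{-k}$ at infinity, so $\sR_k^\circ A = \sL_k^\circ A = 0$.

Now write an arbitrary matrix as $O_{\la\mu} = r_{\la\mu}A_{\la\mu}$. The equation $\sR_k^\circ O = 0$ becomes:
$$
\sum_\xi \xi^k \Res_\xi \frac{Y_\la(Qz)}{Y_\mu(z)} \cdot (r^\xi_{\la\mu} - r_{\la\mu}) = 0
$$
Here $r^\xi_{\la\mu} = r_{\la-\xi,\mu}$ if $\xi$ is removable from $\la$, and $r^\xi_{\la\mu} = r_{\la,\mu+\xi}$ if $\xi$ is addable to $\mu$. The poles are distinct and the residues are non-zero. So if the equation holds for all $k \geq 1$, the Vandermonde determinant shows that $r$ is constant. It remains to prove that $\sR_k^\circ\Phi = 0$ for all $k \geq 1$.

\emph{Step 2: $\Phi$ is annihilated by $\sR_1^\circ$, $\sL_1^\circ$ and $\sR_2^\circ$.} Relation \eqref{eqn:int 1} says that:
\begin{equation}
\label{eqn:int modes}
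(D_k - D_{k-1})\Phi = \Phi(D_k - QD_{k-1})
\end{equation}
By \eqref{eqn:modes}, the cases $k=1$ and $k=0$ are $\sR_1^\circ\Phi = 0$ and $\sL_1^\circ\Phi = 0$. Let $H$ be the diagonal operator with eigenvalues $e_2[I_\la]$. Take the coefficients of $z'$ and of $z'/z$ in \eqref{eqn:quad}, and use $[D_0,D_1] = MP_2$ and \eqref{eqn:diag}. We obtain:
\begin{equation}
\label{eqn:gauss}
W_1 = QP_2 + \sum_{j \geq 1} Q^jD_jD_{1-j}, \qquad W_0 = H + \sum_{j \geq 1} Q^jD_jD_{-j}
\end{equation}
(These are instances of Negu\c{t}'s factorization of $W$--currents into raising, diagonal and lowering parts, see \cite{N1, N2}.) Set:
$$
\Sigma = \sum_{j \geq 1} Q^jD_j\Phi(D_{1-j} - QD_{-j})
$$
Every matrix coefficient of this sum, and of those below, has finitely many non-zero terms. Formulas \eqref{eqn:int modes} and \eqref{eqn:gauss} give:
\begin{align*}
(W_1 - W_0)\Phi &= (QP_2 - H)\Phi + \Sigma \\
\Phi(W_1 - Q^2W_0) &= \Phi(QP_2 - Q^2H + Q^2D_0^2) + \sum_{j \geq 0} Q^{j+1}\Phi(D_{j+1} - QD_j)D_{-j} \\
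&= \Phi(QP_2 - Q^2H + Q^2D_0^2) + \Sigma - QD_0\Phi D_0
\end{align*}
The two left-hand sides are equal by \eqref{eqn:int 2}. The sum $\Sigma$ cancels, leaving:
$$
Q(P_2\Phi - \Phi P_2) = H\Phi - QD_0\Phi D_0 + Q^2\Phi(D_0^2 - H)
$$
This is the equation $Q^2\sR_2\Phi = Q^2\gamma_2\Phi$.

\emph{Step 3: the other relations follow.} Changing $\la$ or $\mu$ by one box multiplies the generating series of the $\gamma$'s and of the $\gamma'$'s by a value of $S$. Explicitly:
$$
\sL_l\gamma_k = \sum_{j=0}^k Q^{-j}h_j[M]\gamma_{k-j}\sL_{l+j}, \qquad \sR_k\gamma_l' = \sum_{j=0}^l h_j[M]\gamma'_{l-j}\sR_{k+j}
$$
Moreover, $[\sR_k,\sL_l]$ rescales each entry of a matrix, because $[P_k,\partial_l]$ is diagonal. We deduce that:
\begin{equation}
\label{eqn:closure}
[\sR_k^\circ,\sL_l^\circ] = \sum_{j=1}^k Q^{-j}h_j[M]\gamma_{k-j}\sL^\circ_{l+j} - \sum_{j=1}^l h_j[M]\gamma'_{l-j}\sR^\circ_{k+j}
\end{equation}
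Indeed, the difference of the two sides rescales each entry, and it annihilates $A$, whose entries are non-zero.

Suppose $\Phi$ is annihilated by $\sR_j^\circ$ and $\sL_j^\circ$ for all $1 \leq j < s$. For $k+l = s$ with $k,l \geq 1$, relation \eqref{eqn:closure} gives:
$$
(Q^{-k}-1)\sL_s^\circ\Phi = (1-Q^l)\sR_s^\circ\Phi
$$
If $s=2$, this yields $\sL_2^\circ\Phi = 0$ by Step 2. If $s \geq 3$, the equations for $k=1$ and $k=s-1$ are linearly independent, so $\sL_s^\circ\Phi = \sR_s^\circ\Phi = 0$. We conclude by induction.
\end{proof}

Suppose we form a product $\Phi\Phi'$, where the left parameters of $\Phi'$ are the right parameters of $\Phi$. Then each box $x$ of the intermediate basis vector carries the factor:
\begin{equation}
\label{eqn:glue}
\frac{\rho'(x)}{\rho(x)} = \frac{w_0' \, v_1...v_n}{w_0 \, u_1...u_n} = \frac{Q^nw_0'}{w_n}
\end{equation}

\begin{proposition}
\label{prop:vacuum}
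We have:
$$
\Phi_{\emptyset\emptyset} = \Exp \Bigg[ \frac 1M \sum_{i<j} (u_j - v_j) \left( \frac Q{v_i} - \frac 1{u_i} \right) \Bigg]
$$
\end{proposition}

\begin{proof} In rank 1, the screened vertex operator is a single operator $V(F,T)$, with vacuum coefficient 1. Let $\phi_j$ be the rank 1 operator with left parameter $w_j$, with right parameter $w_{j-1}$, and with $(1/v_j,1/u_j)$ in the role of $(w_0,w_1)$. Explicitly:
$$
\phi_j = V \left( \frac 1M \left( \frac 1{v_j} - \frac 1{Qu_j} \right), \ Q(u_j - v_j) \right)
$$
By Theorem \ref{thm:matrix} and \eqref{eqn:glue} in rank 1, the vacuum coefficient of $\phi_n...\phi_1$ is $\sum_\nu \omega_\nu = \Phi_{\emptyset\emptyset}$. By \eqref{eqn:wick}, it is also the stated product.
\end{proof}

\section{The trace}

\subsection{} Let $\Phi_a$ be the screened vertex operator attached to the index $a$. We will compute the following series in two ways:
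\begin{equation}
\label{eqn:big trace}
\Tr \left( p^{\deg} \, \Phi_1...\Phi_m \right)
\end{equation}
The part of the trace which passes through degree $k_a$ to the left of $\Phi_a$, for all $a$, is a multiple of $\fq_1^{k_1}...\fq_m^{k_m}$. Thus \eqref{eqn:big trace} is a well-defined element of $\BA[[\kappa,\fq]]$.

\begin{proof}[Proof of Theorem \ref{thm:dual}] First use the bases of Proposition \ref{prop:pieri}, which coincide for $u^1$ and $u^{m+1}$. By \eqref{eqn:glue} and \eqref{eqn:dual}, each box of the basis vector to the left of $\Phi_a$ carries the factor $\fq_a$. This includes the case $a=1$, where $p^{\deg}$ contributes. So Theorem \ref{thm:matrix} and Proposition \ref{prop:vacuum} show that \eqref{eqn:big trace} equals $\Zpert \cdot Z$.

Next, expand each $\Phi_a$ as a sum over partitions $\nu_1^a,...,\nu_{n-1}^a$, and let $F^a,T^a$ be given by \eqref{eqn:ft}. For partitions $\nu,\nu'$ with parameters $w,w'$, we have:
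\begin{equation}
\label{eqn:pairing}
\frac{QI_\nu^*I_{\nu'}}M = \frac{Qw'}{Mw} - N(\nu,\nu'), \qquad \qquad Q^{-1}N(\nu,\nu') = N(\nu',\nu)^*
\end{equation}
Applying this to the four terms of each product $T_i^aF_i^b$ gives:
$$
T^a \cdot F^b = G_{ab} - \CN_{ab} - \CN_{ba}^*
$$
By \eqref{eqn:wick} and \eqref{eqn:trace}, the corresponding term of \eqref{eqn:big trace} is:
$$
\Zab \cdot \prod_{a=1}^m \omega_{\nu^a} \cdot \Exp \Bigg[ -\sum_{a<b} (\CN_{ab} + \CN_{ba}^*) - \frac p{1-p} \sum_{a,b} (\CN_{ab} + \CN_{ba}^*) \Bigg]
$$
Now $\omega_{\nu^a}$ is $\wedge[\CN_{aa}]$ times the monomial in Proposition \ref{prop:summand}, and:
$$
\Theta[E] = \wedge[E] \cdot \Exp \left[ -\frac p{1-p}(E+E^*) \right]
$$
So the term above is $\Zab$ times the expression in Proposition \ref{prop:summand}. Summing over all partitions, we see that \eqref{eqn:big trace} equals $\Zab \cdot \Zell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] Since Theorem \ref{thm:dual} holds over $\BA$, we may specialize it by \eqref{eqn:special}. We will show that $\Zell$ specializes to $\CB$.

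\begin{claim}
\label{claim}
Let $\nu,\nu'$ be partitions with parameters $w$ and $wq_2^e$, where $e \geq 0$. The monomial $1$ occurs in $N(\nu,\nu')$ if and only if, for some $r \geq 1$, row $r+e$ of $\nu$ is longer than row $r$ of $\nu'$.
\end{claim}

The Claim is proved below. Apply it to $\nu_i^a$ and $\nu_{i-1}^a$, with $e = d_i^a - d_{i-1}^a$, for $i = 1,...,n-1$ in turn. Since $\theta(1) = 0$, a summand of \eqref{eqn:ell} vanishes unless each $\nu_i^a$ has at most $d_i^a$ rows and the numbers:
$$
k_{ih}^a = \text{length of row } d_i^a+1-h \text{ of } \nu_i^a
$$
satisfy \eqref{eqn:cone}. In this case, set $y_{ih}^a = x_at^{h-1}q^{k_{ih}^a}$, and write $\by_i$ also for the sum of the variables of type $i$. Then:
$$
I_{\nu_i} = (t-1)\by_i + \sum_a x_a \quad (0 \leq i < n), \qquad \qquad I_{\nu_n} = \sum_a x_aq^{-\alpha_a}
$$
Substituting this in \eqref{eqn:pairing}, we obtain $\sum_{a,b} \CN_{ab} = (J - J|_{k=0})/(1-q)$, where:
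$$
J = (Q-q) \sum_{i=1}^{n-1} \by_i^*(\by_i - \by_{i-1}) + \by_{n-1} \sum_{a=1}^m \frac{q - q^{\alpha_a+1}}{x_a}
$$
Apart from the diagonal terms of $\by_i^*\by_i$, which are constant, the terms $\pm z$ of $J$ correspond exactly to the factors $\Gamma(z)^{\mp 1}$ of $\Delta$. By \eqref{eqn:cone}, any such $z$ which is an integer power of $q$ is a positive power of $q$. So we may apply the identity:
$$
\frac{\Gamma(z)}{\Gamma(zq^j)} = \Theta \left[ \frac{zq^j - z}{1-q} \right]
$$
to each factor, and no factor $\theta(1)$ arises. It shows that $\prod_{a,b}\Theta[\CN_{ab}]$ is the ratio in \eqref{eqn:block}. Thus $\Zell = \CB$, and Theorem \ref{thm:dual} becomes:
$$
\Zpert \cdot Z = \Zab \cdot \CB
$$
When $\fq_1 = ... = \fq_m = 0$, we have $Z = \Zab = 1$, so $\CB$ takes the value $\Zpert$ there. This proves the Theorem.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim}] We have:
$$
N(\nu,\nu') = \frac{QB_{\nu'}}w + \sum_{y \in \nu} \frac{I_{\nu'}}y
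$$
Every monomial of the first summand contains a positive power of $q_1$. List the addable boxes $\xi_1,...,\xi_l$ of $\nu'$ in order along its boundary. Then:
$$
I_{\nu'} = \xi_1+...+\xi_l - \eta_1 - ... - \eta_{l-1}
$$
where $\eta_j$ is the least common multiple of the monomials $\xi_j$ and $\xi_{j+1}$. So the multiplicity of 1 in $N(\nu,\nu')$ is the number of $\xi$'s in $\nu$ minus the number of $\eta$'s in $\nu$.

If $\eta_j \in \nu$, then $\xi_j,\xi_{j+1} \in \nu$. The multiplicity is therefore the number of vertices minus the number of edges of a subgraph of a path. It is positive if and only if $\nu$ contains some $\xi_j$, which is the stated condition on the rows.
\end{proof}

\end{document}
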